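# Strong transitivity on masures and on their buildings at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a group of vectorially Weyl automorphisms of a thick masure (affine ordered hovel) $\Delta$. If the apartment system is locally complete, we prove that $G$ is strongly transitive on $\Delta$ if and only if it is strongly transitive on the twin building $\partial\Delta$. No further hypothesis on $G$ is needed. For arbitrary apartment systems we give a necessary and sufficient criterion, valid in all types. Finally, for every generalized Cartan matrix, we construct an action that is strongly transitive on $\partial\Delta$ but not on $\Delta$.

## 1. Introduction

Throughout, $\Delta$ is a thick masure in the sense of [R1] and [CR, §2], not necessarily semi-discrete or irreducible. The group $G$ acts on $\Delta$ by vectorially Weyl automorphisms. For a chamber $c$ of $\partial\Delta$, let $\mathrm{Opp}(c)$ be the set of opposite chambers, with the cone topology. Let $G_c^0$ be the group of elements of $G$ that fix $c$ and some point of $\Delta$.

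Strong transitivity on $\Delta$ implies strong transitivity on $\partial\Delta$. The problem is the converse.

### Known results

For Euclidean buildings with their complete apartment system, the converse was proved by Caprace and Ciobotaru [CC] in the locally compact case, and by Kramer and Schillewaert [KS] in general. The latter authors note that they have no results for smaller apartment systems.

For masures, Ciobotaru and Rousseau [CR, Theorem 1.5] proved the converse when $\Delta$ is semi-discrete and not a tree, under three hypotheses:

- **(Top)** For every $c$, all orbits of $G_c^0$ in $\mathrm{Opp}(c)$ are closed.
- **(LST)** For all opposite panels $\sigma,\sigma'$ of $\partial\Delta$, the stabilizer $G_{\sigma,\sigma'}$ is strongly transitive on the associated panel tree.
- **(AGT)** Some element of $G$ translates an apartment by a vector on which no imaginary root of an affine component vanishes.

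The strongest result for masures known to me is due to Ciobotaru, Mühlherr and Rousseau [CMR, Theorem 1.7]. It gives the converse if $G$ satisfies (Top) and contains a *strongly regular hyperbolic element*, that is, one translating an apartment by a vector in an open vectorial chamber. These conditions are also necessary when there is no affine factor [CMR, Corollary 1.8]. In affine type they are not, since loop groups contain no such element [CR, Remark 6.3].

The counterexample to the unconditional converse given in [CR, Remark 1.3] and [CMR] is a tree with one end removed, acted on by the stabilizer of that end.

### New results

Following [CR, Definition 2.4], the apartment system is *locally complete* if the following holds. Let $H_0\subset H_1\subset\cdots$ be half-apartments, $A_0\supset H_0$ an apartment, and $c$ an ideal chamber of $H_0$. If the images of the $H_n$ under the retraction $\rho_{A_0,c}$ exhaust $A_0$, then $\bigcup H_n$ is an apartment. In [CR] this condition replaces (LST) only. We show that it replaces all the hypotheses.

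**Theorem A.** *Assume that either*

*(a) the apartment system of $\Delta$ is locally complete, or*

*(b) $\Delta$ is the masure of a split Kac–Moody group $\mathbf G$ over a field $K$ with a nontrivial real valuation, not necessarily complete, and $G\le\mathbf G(K)$.*

*Then $G$ is strongly transitive on $\Delta$ if and only if it is strongly transitive on $\partial\Delta$.*

For arbitrary apartment systems we use the following conditions.

- **(NE)** No group $G_{\sigma,\sigma'}$ fixes an end of its panel tree.
- **(Tr)** For each connected component $J$ of the Dynkin diagram, some element of $G$ translates some apartment by a vector $v$ with $\alpha_j(v)\ne0$ for at least one $j\in J$.

If the diagram is connected and $\bigcap_i\ker\alpha_i=0$, then (Tr) asks only for one nontrivial translation of one apartment.

**Theorem B.** *Assume that $G$ is strongly transitive on $\partial\Delta$.*

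1. *(Tr) implies (NE).*
2. *If (NE) holds, every Weyl isomorphism between two apartments agrees on any given compact set with an element of $G$. Moreover, all $G_c^0$-orbits in $\mathrm{Opp}(c)$ are dense.*
3. *$G$ is strongly transitive on $\Delta$ if and only if (NE) holds and, for one chamber $c$, one $G_c^0$-orbit in $\mathrm{Opp}(c)$ is locally closed. The same is true with (Tr) in place of (NE).*

Theorem B contains both earlier theorems on masures. A strongly regular hyperbolic element gives (Tr). Condition (LST) gives (NE), because a fixed end would force the stabilizer of an apartment of the tree to fix the projection of that end. Unlike the earlier criteria, Theorem B(3) is necessary and sufficient in affine type too.

Neither condition in Theorem B(3) can be omitted. For (NE) this is shown by the tree example, which satisfies (Top). For the topological condition it follows from our last result.

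**Theorem C.** *Let $\mathbf G$ be a split Kac–Moody group, possibly reductive, with Weyl group $W$ and cocharacter lattice $Y$. Assume that the simple roots are linearly independent, and likewise the simple coroots. Let $L\subsetneq Y$ be any $W$-invariant subgroup.*

*There exist a field $K=k(\pi)$, with its $\pi$-adic valuation, and a subgroup $G\le\mathbf G(K)\rtimes\mathrm{Aut}(k)$ acting by vectorially Weyl automorphisms on the masure $\Delta$ of $\mathbf G(K)$, such that:*

1. *$G$ is strongly transitive on $\partial\Delta$, but not on $\Delta$;*
2. *the stabilizer of the standard apartment induces exactly $W\ltimes L$ on it.*

*If $\alpha_i(Y)=\mathbb Z$ for all $i$ and $L=2Y$, then $G$ also satisfies (LST) and (AGT), and contains strongly regular hyperbolic elements.*

Every generalized Cartan matrix $(a_{ij})_{i,j\in I}$ has a root datum as in the last sentence: take $Y=\mathbb Z^I\oplus\mathbb Z^I$, $\alpha_j(y,z)=y_j$ and $\alpha_i^\vee=((a_{ij})_j,e_i)$. Thus (Top) is superfluous for locally complete systems, but there is no type in which it can simply be deleted from the theorems of [CR] and [CMR].

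Taking $\mathbf G$ simply connected and semisimple gives type-preserving actions on Bruhat–Tits buildings. So [KS, Theorem A] fails for incomplete apartment systems in every irreducible affine Coxeter type. With $L=0$, the stabilizer of an apartment even fixes a point.

**Credits.** The reduction to apartments sharing a half-apartment follows the strategy of [KS]. Their generation lemma uses a gallery between opposite chambers of a spherical building, and Proposition 3.1 replaces it for twin buildings. The commutator argument in Proposition 4.1(2) is theirs. The idea of playing closed orbits against hyperbolic dynamics comes from [CC]. Section 6 uses the amalgamation and back-and-forth method of Fraïssé and Jónsson.

## 2. Preliminaries

The model apartment $\mathbb A$ is an affine space under $V$, with simple roots $\alpha_i$, simple reflections $r_i$, Weyl group $W$ and fundamental chamber $C\subset V$. The affine Weyl group $W^a$ is generated by the reflections in the walls, and it permutes the walls. Every wall has infinitely many parallel walls.

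An isomorphism between apartments is *Weyl* if, read in charts, it lies in $W^a$. It is *vectorially Weyl* if its linear part lies in $W$.

The group $G$ is *strongly transitive on $\Delta$* if the isomorphisms in axioms (MA2) and (MA4) can be induced by elements of $G$. It is *strongly transitive on $\partial\Delta$* if it is transitive on pairs consisting of a twin apartment and a positive chamber in it.

We use the following standard facts; see [R1, 2.9, §3, 4.6] and [CR, §§2–4].

**(M1)** The chambers of the twin building $\partial\Delta$ are the sector germs. Any two lie in a common apartment, which is unique if they are opposite. Apartments thus correspond bijectively to twin apartments. If $A,A'$ contain $c$, axiom (MA4) provides a Weyl isomorphism $A\to A'$ fixing a sector with germ $c$ pointwise. Since sectors are open, it is the only affine map with this property.

**(M2)** Let $c$ be a chamber and $\sigma$ a panel of type $i$ and opposite sign. The codistance $\delta^*(c,\cdot)$ takes two values $w,wr_i$ on the chambers of $\sigma$. The longer value is taken only at $\mathrm{proj}_\sigma c$. Every apartment containing $c$ and $\sigma$ at infinity contains this projection. In a chart where $c$ has direction $C$, the chamber of direction $-wC$ has codistance $w$ from $c$. See also [AB, §5.8].

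**(M3)** Let $\sigma,\sigma'$ be opposite panels of type $i$. The union of the apartments containing both at infinity is canonically a product $X\times Z$. Here $X$ is an $\mathbb R$-tree, the *panel tree*, and $Z$ is an affine space under $\ker\alpha_i$.

The chambers of $\sigma$ are identified with a set $E$ of ends of $X$. The apartments in question are the products $(\xi,\eta)\times Z$, where $(\xi,\eta)$ is the line joining distinct $\xi,\eta\in E$. In a chart taking the standard panel of type $i$ to $\sigma$, this splitting is $V=\mathbb R\alpha_i^\vee\oplus\ker\alpha_i$. The walls parallel to $Z$ have the form $\{m\}\times Z$, and thickness implies that each such $m$ is a branch point.

**(M4)** Every element of $G_c^0$ fixes a sector with germ $c$ pointwise.

**(M5)** Fix $v_0\in C$. For $x\in\Delta$ and a chamber $d$, there is a unique ray $[x,d)$ from $x$ to an ideal point of $d$ with direction in $\pm Wv_0$. If the rays $[x,d_n)$ share with $[x,d)$ initial segments of length tending to infinity, then $d_n\to d$ in the cone topology. This topology is independent of $x$ and $v_0$.

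In (M3), the lines $(\xi,\eta)$ with $\xi\in E$ fixed already cover $X$, because $(\eta,\zeta)\subset(\xi,\eta)\cup(\xi,\zeta)$. Hence every branch point on $(\xi,\eta)$ is the centre of a tripod with ends $\xi,\eta,\zeta$ for some $\zeta\in E$.

**Lemma 2.1.** *Keep the notation of (M3).*

1. *$G_{\sigma,\sigma'}$ acts on $X\times Z$ by isometries of $X$ and translations of $Z$. In particular, its commutator subgroup acts trivially on $Z$.*
2. *If $G$ is strongly transitive on $\partial\Delta$, then $G_{\sigma,\sigma'}$ is $2$-transitive on $E$.*
3. *If the apartment system is locally complete, then $E$ contains every end of $X$.*

*Proof.* (1) In the charts of (M3), an element $g\in G_{\sigma,\sigma'}$ has linear part $1$ or $r_i$. On each apartment it is therefore the product of an isometry of lines and a translation of $Z$. The translations agree for apartments that meet. Any two of our apartments meet a common third one, so all the translations agree.

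(2) This is [CR, Lemma 2.3].

(3) Fix $\xi\in E$, and let $\omega\ne\xi$ be an end. Every ray $(\xi,x]\subset(\xi,\omega)$ lies in a line with ends in $E$. On such lines the walls have uniformly bounded gaps, because the walls of $\mathbb A$ are invariant under the product of two distinct parallel reflections.

We can therefore choose $x_n\in(\xi,\omega)$ tending monotonically to $\omega$ such that each $H_n=(\xi,x_n]\times Z$ is a half-apartment. The retraction centred at the chamber $\xi$ maps these to an exhaustion of an apartment containing $H_0$. So $(\xi,\omega)\times Z$ is an apartment. It contains $\sigma,\sigma'$ at infinity, and hence $\omega\in E$. ∎

## 3. Elementary isomorphisms

For distinct $\xi,\eta,\eta'\in E$, let
$$\psi^\xi_{\eta,\eta'}:(\xi,\eta)\longrightarrow(\xi,\eta')$$
be the isometry fixing the common ray of the two lines. We call $\psi^\xi_{\eta,\eta'}\times\mathrm{id}_Z$ an *elementary isomorphism* of apartments. It fixes a half-space pointwise, so it is Weyl by (M1). Its inverse is also elementary.

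If $m$ is the centre of the tripod with ends $\xi,\eta,\zeta$, the composite
$$(\xi,\eta)\xrightarrow{\ \psi^\xi_{\eta,\zeta}\ }(\xi,\zeta)\xrightarrow{\ \psi^\zeta_{\xi,\eta}\ }(\eta,\zeta)\xrightarrow{\ \psi^\eta_{\zeta,\xi}\ }(\eta,\xi)\tag{1}$$
fixes $m$ and exchanges $\xi$ and $\eta$. It is thus the reflection at $m$.

**Proposition 3.1.** *If two apartments $A,A'$ contain the ideal chamber $c$, there is a composite $A\to A'$ of elementary isomorphisms, each fixing a sector with germ $c$.*

*Proof.* Call two apartments containing $c$ *linked* if such a composite exists. This is an equivalence relation. By symmetry, assume that $c$ is positive.

*Step 1. If $A,A'$ contain $c$ and a common negative chamber $d$, they are linked.*

We use induction on the length of $w=\delta^*(c,d)$. If $w=1$, then $A=A'$. Otherwise choose $i$ with $\ell(wr_i)<\ell(w)$. Let $\sigma$ be the panel of type $i$ of $d$, and let $\sigma'$ be its opposite in $\partial A$. Let $e$ and $e'$ be the chambers of $\sigma$ other than $d$ in $\partial A$ and $\partial A'$ respectively.

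In the product $X\times Z$ attached to $(\sigma,\sigma')$ we have $A=(d,e)\times Z$. Put $A''=(d,e')\times Z$.

Choose a chart of $A$ in which $c$ and $d$ have directions $C$ and $-wC$. The wall direction of $\sigma$ is $\ker(w\alpha_i)$. As $\ell(wr_i)<\ell(w)$, the root $w\alpha_i$ is negative on $C$. It is also negative on $-wC$. So each half-space $(d,m]\times Z$ of $A$ contains the germ $c$. It follows that $A''$ contains $c$, and is either equal to $A$ or linked to it by one elementary isomorphism.

Now $A''$ and $A'$ both contain $c$ and $e'$, and $\delta^*(c,e')=wr_i$. They are linked by induction.

*Step 2.* For each negative chamber $d$, there are apartments containing $c$ and $d$. By Step 1 they lie in a single class $[d]$. If $\sigma$ is a panel of $d$, these apartments contain $\mathrm{proj}_\sigma c$, so $[d]=[\mathrm{proj}_\sigma c]$. Thus $[d]$ is constant on panels. The negative building is gallery connected, so $[d]$ is independent of $d$. ∎

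**Corollary 3.2.** *Every Weyl isomorphism between apartments is a composite of elementary ones. Consequently, the following are equivalent:*

1. *$G$ is strongly transitive on $\Delta$;*
2. *every elementary isomorphism is induced by an element of $G$;*
3. *every Weyl isomorphism between apartments is induced by an element of $G$.*

*These conditions imply that $G$ is strongly transitive on $\partial\Delta$.*

*Proof.* Given $A,A'$, some apartment shares an ideal chamber with each of them. Proposition 3.1 then gives a composite of elementary isomorphisms $A\to A'$. Any other Weyl isomorphism $A\to A'$ differs from it by a product of reflections in walls of $A$. By thickness and (1), each such reflection is a composite of three elementary isomorphisms.

This proves the first assertion, and hence (2)⇒(3). The implication (3)⇒(1) is immediate, and (1)⇒(2) follows from the uniqueness in (M1). Finally, any pair consisting of an apartment and a positive ideal chamber in it is carried to any other by a Weyl isomorphism. ∎

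## 4. Doubly transitive actions on ends of trees

Let $X$ be an $\mathbb R$-tree and $E$ a set of ends. Assume that the lines with ends in $E$ cover $X$, and that each of them contains at least two branch points. Let $\Gamma$ act isometrically on $X$, not necessarily faithfully, preserving $E$ and acting $2$-transitively on it.

For $\xi\in E$, choose a Busemann function $b$ increasing at unit speed towards $\xi$. The formula $\tau(g)=b(gx)-b(x)$ defines a homomorphism $\tau:\Gamma_\xi\to\mathbb R$.

- If $\tau(g)\neq0$, then $g$ is hyperbolic. It fixes exactly two ends, those of its axis, and one of them is $\xi$.
- If $\tau(g)=0$ and $g\eta=\eta'$, then $g$ restricts to $\psi^\xi_{\eta,\eta'}$.

**Proposition 4.1.** *Let $\xi,\eta,\eta'\in E$ be distinct, and put $\psi=\psi^\xi_{\eta,\eta'}$.*

1. *$\Gamma_\xi$ contains a hyperbolic element.*
2. *Suppose that the axis of every hyperbolic element of $\Gamma_\xi$ has both ends in $E$. Then $\psi$ is induced by an element of $[\Gamma_\xi,\Gamma_\xi]$.*
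3. *Suppose that $\Gamma$ fixes no end of $X$. Then, for each $x\in(\xi,\eta)$, some element of $[\Gamma_\xi,\Gamma_\xi]$ agrees with $\psi$ on $(\xi,x]$.*

*Proof.* (1) Suppose not. Then no stabilizer of an end in $E$ contains a hyperbolic element. By $2$-transitivity, all the maps in (1) are induced by $\Gamma$. So $\Gamma$ induces the reflections of $(\xi,\eta)$ at two distinct branch points. Their product is a hyperbolic element of $\Gamma_\xi$, a contradiction.

(2) By part (1), the hypothesis and $2$-transitivity, there is a hyperbolic $t\in\Gamma_\xi$ fixing $\eta$. Choose $g\in\Gamma_\xi$ with $g\eta=\eta'$. Replacing $g$ by $gt$ if necessary, we may assume $\tau(g)\ne0$.

Let $\zeta\in E\setminus\{\xi\}$ be the other end of the axis of $g$. Choose $h\in\Gamma_\xi$ with $h\zeta=\eta$. The commutator $u=ghg^{-1}h^{-1}$ satisfies $u\eta=\eta'$ and $\tau(u)=0$. So it induces $\psi$.

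(3) For $\zeta\in E$, let $X_\zeta$ be the union of the axes of the hyperbolic elements of $\Gamma_\zeta$. It is nonempty by part (1), and $gX_\zeta=X_{g\zeta}$ for all $g\in\Gamma$.

*Claim: $X_\zeta=X$.*

Suppose that this fails for one $\zeta\in E$, and hence for all. The group $\Gamma_\zeta$ is transitive on the lines $(\zeta,\zeta')$ with $\zeta'\in E\setminus\{\zeta\}$, and these lines cover $X$. So $X_\zeta$ contains none of them. In particular, the second end of each axis under consideration lies outside $E$.

The set $X_\zeta$ contains the ray from any of its points to $\zeta$. Hence $X_\zeta\cap(\zeta,\zeta')$ is an open or closed half-line pointing to $\zeta$. Let $p(\zeta,\zeta')$ be its endpoint. By $2$-transitivity,
$$D=d\bigl(p(\zeta,\zeta'),\,p(\zeta',\zeta)\bigr)$$
is independent of the distinct ends $\zeta,\zeta'\in E$.

The group $\Gamma$ permutes our axes and fixes no end. So there are two such axes $(\xi_1,\omega_1)$ and $(\xi_2,\omega_2)$ with $\xi_j\in E$ and $\omega_1\ne\omega_2$. Choose points on the line $(\omega_1,\omega_2)$ in the order
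$$\omega_1,\ y_1,\ z_1,\ z_2,\ y_2,\ \omega_2,$$
such that
$$[z_j,\omega_j)\subset(\xi_j,\omega_j),\qquad d(z_1,z_2)>D,\qquad d(y_j,z_j)>D.$$

Choose $\eta_j\in E$ with $y_j\in(\xi_j,\eta_j)$. On this line the order is $\xi_j,z_j,y_j,\eta_j$. The geodesics $(\eta_1,z_1]$, $[y_1,y_2]$ and $[z_2,\eta_2)$ overlap successively in nondegenerate segments. Their union is therefore a line $(\eta_1,\eta_2)$, passing through $z_1$ and then $z_2$.

Since $y_j\in X_{\xi_j}$, we have $p(\xi_j,\eta_j)\in[y_j,\eta_j)$. The point $p(\eta_j,\xi_j)$ is at distance $D$ from it, so it lies strictly between $z_j$ and $\eta_j$. Hence $z_j\notin X_{\eta_j}$. It follows that
$$p(\eta_1,\eta_2)\in(\eta_1,z_1],\qquad p(\eta_2,\eta_1)\in[z_2,\eta_2).$$
Thus $D\ge d(z_1,z_2)>D$. This contradiction proves the claim.

Now put $x'=\psi(x)$, so that $b(x')=b(x)$. By the claim there are $g,h\in\Gamma_\xi$, with $\tau(g),\tau(h)>0$, whose axes contain $x$ and $x'$ respectively. The two axes share a ray $R$ towards $\xi$. For large $n$, the ray $R$ contains points of heights
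$$b(x)+n\tau(g),\qquad b(x)+n\tau(g)+n\tau(h),\qquad b(x)+n\tau(h).$$
These points are, successively, $g^nx$, $h^ng^nx$ and $g^{-n}h^ng^nx$. So $u=h^{-n}g^{-n}h^ng^n$ sends $x$ to the point of height $b(x)$ on the axis of $h$, which is $x'$. Since $u$ fixes $\xi$, it agrees with $\psi$ on $(\xi,x]$. ∎

## 5. Proofs of Theorems A and B

When $G$ is strongly transitive on $\partial\Delta$, Lemma 2.1 and (M3) allow us to apply Proposition 4.1 to each $\Gamma=G_{\sigma,\sigma'}$. The commutators it produces act trivially on the factor $Z$, by Lemma 2.1(1).

### Proof of Theorem A

One implication is in Corollary 3.2. For the other, assume that $G$ is strongly transitive on $\partial\Delta$. We check the hypothesis of Proposition 4.1(2).

In case (a) it holds by Lemma 2.1(3).

In case (b), conjugate so that $\sigma,\sigma',\xi$ belong to the standard twin apartment. Let $\mathbf T$ be the standard torus. For the appropriate real root $\alpha$, the root group $U_\alpha=x_\alpha(K)$ fixes $\sigma,\sigma',\xi$ and is simply transitive on $E\setminus\{\xi\}$. The stabilizer of $\sigma,\sigma',\xi$ in $\mathbf G(K)$ is therefore $\mathbf T(K)U_\alpha$.

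An element $t\,x_\alpha(a)$ acts on $E\setminus\{\xi\}\cong K$ by $z\mapsto\alpha(t)(z+a)$. Since $x_\alpha(a)$ fixes a half-apartment, the value of $\tau$ on this element is proportional to the valuation of $\alpha(t)$. If the element is hyperbolic, then $\alpha(t)\neq1$, so it has a fixed point in $K$. Both ends of its axis thus lie in $E$.

In either case, Proposition 4.1(2) shows that every elementary isomorphism $\psi\times\mathrm{id}_Z$ is induced by $G$. Corollary 3.2 concludes the proof. ∎

### Proof of Theorem B

(1) Identify an apartment $A$ with $\mathbb A$. Let $L\subset V$ be the group of translations induced by its stabilizer. Strong transitivity at infinity shows that $L$ is $W$-invariant and independent of $A$.

Suppose that a real root $\alpha\in W\alpha_i$ vanishes on $L$. Then the span of $W\alpha_i$ vanishes on $L$. The formula $r_j\alpha_l=\alpha_l-\alpha_l(\alpha_j^\vee)\alpha_j$ shows that this span contains all simple roots in the component of $i$. This contradicts (Tr).

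So no real root vanishes on $L$. Each $G_{\sigma,\sigma'}$ therefore contains a hyperbolic element whose two fixed ends lie in $E$. As $G_{\sigma,\sigma'}$ is transitive on $E$, it fixes no end.

(2) Let $\varphi=\psi\times\mathrm{id}_Z:A\to A'$ be elementary, and let $\Omega\subset A$ be compact. Choose $x$ such that $(\xi,x]\times Z$ contains both $\Omega$ and $A\cap A'$. By Proposition 4.1(3), an element of $G$ agrees with $\varphi$ on $\Omega$ and fixes $A\cap A'$ pointwise.

Isomorphisms take compact sets to compact sets, so these approximations can be composed. The first assertion now follows from Corollary 3.2.

Next let $d,d'\in\mathrm{Opp}(c)$. Let $A$ and $A'$ be the apartments containing $c,d$ and $c,d'$. Let $\varphi:A\to A'$ be a composite as in Proposition 3.1. It sends $d$ to $d'$ and fixes some point $x$.

The approximations of its factors constructed above all lie in $G_c^0$. Hence there are $g_n\in G_c^0$ agreeing with $\varphi$ on the initial segment of length $n$ of $[x,d)$. Since $g_n[x,d)=[x,g_nd)$ and $\varphi[x,d)=[x,d')$, we get $g_nd\to d'$ by (M5). So the orbit of $d$ is dense.

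(3) Suppose that $G$ is strongly transitive on $\Delta$. By Corollary 3.2 it induces all of $W^a$ on each apartment. This gives (Tr), and hence (NE). By (M1), the group $G_c^0$ is transitive on $\mathrm{Opp}(c)$, so its unique orbit is closed.

Conversely, assume (NE), and let $O\subset\mathrm{Opp}(c)$ be a locally closed orbit. By (2) it is dense, hence open. Every orbit is dense and so meets $O$. Thus $G_c^0$ is transitive on $\mathrm{Opp}(c)$, and hence on the apartments containing $c$. By conjugation, the same holds for every chamber of the same sign as $c$.

Let $\varphi:A\to A'$ be elementary. The half-space $A\cap A'$ contains a sector germ $c'$ of that sign. Choose $g\in G_{c'}^0$ with $gA=A'$. By (M4) and (M1), we have $g|_A=\varphi$. Corollary 3.2 shows that $G$ is strongly transitive on $\Delta$. The version with (Tr) follows from (1). ∎

## 6. Proof of Theorem C

We shall choose in every apartment an origin, defined modulo $L$. The choices will be made so that their symmetry group is transitive on the resulting marked apartments. By Theorem A(b), this group has to involve field automorphisms.

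### 6.1. Facts on Kac–Moody groups

Here $\mathbf G$ is Tits' minimal Kac–Moody functor, with standard subgroups $\mathbf T\subset\mathbf N$ and root homomorphisms $x_\gamma$. We use the following facts; see [R2, §§1, 4, 5], [H] and [AB, Chapter 8].

**(K1)** A field extension $F\subset F'$ induces an injection $\mathbf G(F)\to\mathbf G(F')$. The group $\mathbf G(F)$ is generated by $\mathbf T(F)$ and the root groups, and is strongly transitive on its twin building. The standard twin apartment $\Sigma$, with fundamental chambers $c_\pm$, has stabilizer $\mathbf N(F)$. Every chamber of sign $\pm$ has a unique expression
$$x_{\gamma_1}(a_1)\cdots x_{\gamma_l}(a_l)\,wc_\pm,\qquad w\in W,\quad a_j\in F.\tag{2}$$
Here $l=\ell(w)$, and the real roots $\gamma_j$ are determined by the sign and a fixed reduced word for $w$.

**(K2)** Let $K$ have a valuation $v$ with value group $\mathbb Z$. There is a surjective homomorphism $\nu:\mathbf N(K)\to W\ltimes Y$. It sends the standard lift of $r_i$ to $r_i$, and sends $\lambda(a)$ to the translation by $-v(a)\lambda$, for $\lambda\in Y$ and $a\in K^*$.

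The masure $\Delta$ is thick and semi-discrete, and $\partial\Delta$ is the twin building of $\mathbf G(K)$. The group $\mathbf G(K)$ acts on $\Delta$ by vectorially Weyl automorphisms. The apartments are the translates of $\mathbb A=Y\otimes\mathbb R$, whose walls are the sets $\{\gamma=n\}$ with $\gamma$ a real root and $n\in\mathbb Z$. The stabilizer of $\mathbb A$ is $\mathbf N(K)$, acting through $\nu$. The element $x_\gamma(1)$ fixes $\{\gamma\ge0\}$ pointwise.

The masure is constructed canonically from $(K,v)$ as a quotient of $\mathbf G(K)\times\mathbb A$. A valuation-preserving automorphism $\theta$ of $K$ therefore acts on it, by $h\cdot x\mapsto\theta(h)\cdot x$ for $x\in\mathbb A$. This action is vectorially Weyl, because on $h\mathbb A$ it agrees with $\theta(h)h^{-1}\in\mathbf G(K)$.

Write $\mathcal A(F)=\mathbf G(F)\Sigma$ for the set of twin apartments over $F$.

**Lemma 6.1.** *Let $F,F_1,F_2$ be subfields of $F'$. Then $\mathcal A(F)$ embeds in $\mathcal A(F')$, and:*

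1. *$\mathcal A(F_1)\cap\mathcal A(F_2)=\mathcal A(F_1\cap F_2)$;*
2. *if $t\in\mathbf T(F')$ satisfies $\gamma(t)\notin F$ for every real root $\gamma$, then $\mathcal A(F)\cap t\mathcal A(F)=\{\Sigma\}$.*

*Proof.* By (2), the chambers over $F$ embed among those over $F'$, as the chambers with all coordinates $a_j$ in $F$. This embedding preserves codistance, by the Birkhoff decomposition. A twin apartment is determined by two opposite chambers. So a twin apartment over $F'$ lies in $\mathcal A(F)$ exactly when all its chambers have coordinates in $F$. This proves the first assertion and (1).

The element $t$ multiplies the coordinate $a_j$ by $\gamma_j(t)$. If both $d$ and $td$ have coordinates in $F$, then all $a_j$ vanish, so $d\in\Sigma$. This proves (2). ∎

### 6.2. Marked fields

From now on, $k,k',k_0,\dots$ denote countable algebraically closed fields of characteristic $0$. Give $k(\pi)$ the $\pi$-adic valuation, and put
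$$\mathbf G_k=\mathbf G(k(\pi)),\quad \mathcal A_k=\mathcal A(k(\pi)),\quad N_k=\mathbf N(k(\pi)),\quad N_k^L=\nu^{-1}(W\ltimes L).$$
The group $\mathbf G_k$ is countable. An embedding $\theta:k\to k'$ is extended by $\theta(\pi)=\pi$, and is then compatible with $\nu$.

A subset $S\subset\mathbf G_k$ is *consistent* if $h,h'\in S$ and $h\Sigma=h'\Sigma$ imply $hN_k^L=h'N_k^L$. A *marking* is a maximal consistent subset. Equivalently, it consists of exactly one coset of $N_k^L$ inside each coset $hN_k$. Every consistent set extends to a marking. A *marked field* is a pair $\mathcal K=(k,S)$ with $S$ a marking.

A *semilinear map* from $k$ to $k'$ is a pair $f=(g,\theta)$, where $g\in\mathbf G_{k'}$ and $\theta:k\to k'$ is an embedding. It acts by $f(h)=g\theta(h)$, and such maps compose by
$$(g',\theta')(g,\theta)=(g'\theta'(g),\theta'\theta).$$
By the embedding statement of Lemma 6.1, they take consistent sets to consistent sets.

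A *morphism* $(k,S)\to(k',S')$ is a semilinear map with $f(S)\subset S'$. We call $(k',S')$ an *extension* of $(k,S)$ if $k\subset k'$ and $S\subset S'$.

**Lemma 6.2.** *Let $\mathcal K=(k,S)$ be a marked field with $1\in S$, and let $h\in S$. There are an extension $\mathcal K'$ and a morphism $f:\mathcal K\to\mathcal K'$ with $f(1)\in h\ker\nu$.*

*Proof.* Let $k'$ be an algebraic closure of $k(s)$, with $s$ transcendental. Choose $\lambda\in Y\cap C$ and put $t=\lambda(s)$. Then $t\in\ker\nu$. Also $\gamma(t)=s^{\gamma(\lambda)}\notin k(\pi)$ for every real root $\gamma$.

Let $f=(ht,\text{inclusion})$. The consistent sets $S$ and $f(S)$ represent the twin apartments in $\mathcal A_k=h\mathcal A_k$ and in $ht\mathcal A_k$ respectively. By Lemma 6.1(2), the only common one is $h\Sigma$. Its representatives $h\in S$ and $ht\in f(S)$ lie in the same coset of $N_{k'}^L$. Hence $S\cup f(S)$ is consistent, and we extend it to a marking of $k'$. ∎

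**Lemma 6.3 (amalgamation).** *Let $f:\mathcal K_0\to\mathcal K_1$ and $e:\mathcal K_0\to\mathcal K_2$ be morphisms. There are an extension $\mathcal K_3$ of $\mathcal K_1$ and a morphism $f':\mathcal K_2\to\mathcal K_3$ with $f'e=f$.*

*Proof.* Write $\mathcal K_j=(k_j,S_j)$, $f=(g,\theta)$ and $e=(h,\iota)$. Since $k_0$ is algebraically closed, the ring $k_1\otimes_{k_0}k_2$, formed using $\theta$ and $\iota$, is a domain. Let $k_3\supset k_1$ be an algebraic closure of its fraction field. The natural embedding $\theta':k_2\to k_3$ satisfies
$$\theta'\iota=\theta,\qquad k_1\cap\theta'(k_2)=\theta(k_0).$$
A rational function has a unique reduced expression with monic denominator. So we also have $k_1(\pi)\cap\theta'(k_2)(\pi)=\theta(k_0)(\pi)$.

Put $f'=(g\,\theta'(h)^{-1},\theta')$, so that $f'e=f$. The consistent sets $S_1$ and $f'(S_2)$ represent the twin apartments in $\mathcal A_{k_1}=g\mathcal A_{k_1}$ and in $g\mathcal A_{\theta'(k_2)}$ respectively. By Lemma 6.1(1), the common ones form the set $g\mathcal A_{\theta(k_0)}$. Each of these has a representative in
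$$f(S_0)=f'e(S_0)\subset S_1\cap f'(S_2).$$
Hence $S_1\cup f'(S_2)$ is consistent, and we extend it to a marking of $k_3$. ∎

**Proposition 6.4.** *Every marked field $(k_0,S_0)$ with $1\in S_0$ has an extension $(k,S)$ with the following property. For each $h\in S$ there is $f\in\mathbf G_k\rtimes\mathrm{Aut}(k)$ with $f(S)=S$ and $f(1)\in h\ker\nu$.*

*Proof.* We construct a chain of extensions $\mathcal K_n=(k_n,S_n)$. The step from $n$ to $n+1$ treats one element $h\in S_n$. All the $S_n$ are countable, so a diagonal enumeration ensures that each element of $\bigcup S_n$ is treated infinitely often. The successive treatments of a given $h$ produce morphisms $f_0,f_1,\dots$ as follows.

If $h$ is first treated at step $n$, Lemma 6.2 gives $\mathcal K_{n+1}$ and $f_0:\mathcal K_n\to\mathcal K_{n+1}$ with $f_0(1)\in h\ker\nu$.

Suppose instead that $h$ was last treated at step $m<n$, producing $f_j:\mathcal K_m\to\mathcal K_{m+1}$. Apply Lemma 6.3 to the inclusion $\mathcal K_m\to\mathcal K_n$ and to $e=f_j$, viewed as a morphism into $\mathcal K_n$. We obtain an extension $\mathcal K_{n+1}$ of $\mathcal K_n$ and a morphism $f_{j+1}:\mathcal K_n\to\mathcal K_{n+1}$ such that $f_{j+1}f_j$ is the inclusion.

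Put $k=\bigcup k_n$ and $S=\bigcup S_n$. The groups $\mathbf G_k$, $N_k$ and $N_k^L$ are the unions of their counterparts over the $k_n$. So $S$ is a marking.

Fix $h\in S$. On the domain of $f_j$ we have
$$f_{j+2}=f_{j+2}f_{j+1}f_j=f_j.$$
So the $f_{2j}$ glue to an endomorphism $f$ of $(k,S)$, and the $f_{2j+1}$ glue to a morphism that is its two-sided inverse. Finally, $f(1)=f_0(1)\in h\ker\nu$. ∎

### 6.3. The group

Choose $\mu\in Y\setminus L$ and a real root $\gamma$, and put $u=x_\gamma(1)$. Since $u\Sigma\ne\Sigma$, the set $\{1,u\mu(\pi)\}$ is consistent. Extend it to a marking of $k_0=\overline{\mathbb Q}$, and let $(k,S)$ be given by Proposition 6.4. Set $K=k(\pi)$ and
$$G=\{f\in\mathbf G(K)\rtimes\mathrm{Aut}(k):f(S)=S\}.$$

An element $f=(g,\theta)$ of $G$ acts on $\mathbb A$ as $g=f(1)\in S$ does. Together with Proposition 6.4, this gives
$$\{f|_{\mathbb A}:f\in G\}=\{h|_{\mathbb A}:h\in S\}.\tag{3}$$

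Since $S$ meets every coset of $N_k$, the group $G$ is transitive on apartments. Since $S\cap N_k=N_k^L$, the stabilizer of $\mathbb A$ induces exactly $W\ltimes L$. Hence $G$ is strongly transitive on $\partial\Delta$.

The map $u|_{\mathbb A}$ fixes a half-apartment, so it is a Weyl isomorphism by (M1). If it were induced by $G$, then (3) would give an element of $S$ in $u\ker\nu\subset uN_k^L$. But $S\cap uN_k=u\mu(\pi)N_k^L$, and this coset is disjoint from $uN_k^L$ because $\mu\notin L$. By Corollary 3.2, $G$ is not strongly transitive on $\Delta$.

Finally, assume that $\alpha_i(Y)=\mathbb Z$ for all $i$ and that $L=2Y$. For $\lambda\in Y\cap C$, some element of $G$ translates $\mathbb A$ by $2\lambda$. This element is strongly regular hyperbolic. No root, real or imaginary, vanishes on $2\lambda$, so (AGT) holds.

For (LST), it suffices to consider opposite panels $\sigma,\sigma'$ of $\Sigma$, with wall direction $\ker\alpha$. By Lemma 2.1(2), the group $G_{\sigma,\sigma'}$ is transitive on the apartments of the panel tree. The root $\alpha$ identifies the standard line of this tree with $\mathbb R$, with vertex set $\mathbb Z$. The stabilizer of that line induces all maps $x\mapsto\pm x+n$ with $n\in\alpha(2Y)=2\mathbb Z$. It is therefore transitive on the edges of the line, and (LST) holds. ∎

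## References

Statement numbers refer to the arXiv versions where these are listed.

[AB] P. Abramenko and K. S. Brown, *Buildings: Theory and Applications*, Graduate Texts in Mathematics 248, Springer, 2008.

[CC] P.-E. Caprace and C. Ciobotaru, *Gelfand pairs and strong transitivity for Euclidean buildings*, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1304.6210.

[CMR] C. Ciobotaru, B. Mühlherr and G. Rousseau, with an appendix by A. Hébert, *The cone topology on masures*, Adv. Geom. 20 (2020); arXiv:1703.00318.

[CR] C. Ciobotaru and G. Rousseau, *Strongly transitive actions on affine ordered hovels*, arXiv:1504.00526.

[H] A. Hébert, *Masures associated with split Kac–Moody groups over valued fields*, arXiv:2604.15943.

[KS] L. Kramer and J. Schillewaert, *Strongly transitive actions on Euclidean buildings*, Israel J. Math. 219 (2017); arXiv:1506.03594.

[R1] G. Rousseau, *Masures affines*, Pure Appl. Math. Q. 7 (2011), 859–921.

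[R2] G. Rousseau, *Groupes de Kac–Moody déployés sur un corps local, II. Masures ordonnées*, Bull. Soc. Math. France 144 (2016); arXiv:1009.0138.
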